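\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The classification of singularity models of the complete Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ancient solutions of bounded geometry arise as blow-up limits of finite time singularities of the complete non-compact Yamabe flow, for initial metrics with bounded scalar curvature and a Sobolev inequality. They are exactly the non-compact ones with positive Yamabe constant. We first prove a monotonicity formula, which gives the analogue of Perelman's no local collapsing theorem and the necessity of this condition. We then show that there is no other restriction. We also construct a single conformally flat solution on $\R^n$ whose blow-up limits include every ancient solution of bounded geometry that is conformal to a Euclidean domain.
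\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify the singularity models of the Yamabe flow
\begin{equation}\label{eqn-yf}
\frac{\partial}{\partial t}\, g = -R\, g
\end{equation}
on complete non-compact manifolds. All manifolds are connected and have dimension $n\ge 3$.

\begin{defn}\label{defn-main}
A solution $g(t)$, $0\le t<T<\infty$, of \eqref{eqn-yf} on a non-compact manifold $M$ is called admissible if $R$ is bounded on $M\times[0,t]$ for each $t<T$, and $g_0=g(0)$ is complete and satisfies a Sobolev inequality
\begin{equation}\label{eqn-sob}
\|\phi\|_{\frac{2n}{n-2}}^2\le C\int_M\big(|\nabla\phi|^2+\phi^2\big)\,dV, \qquad \phi\in C_c^\infty(M).
\end{equation}
It is singular at $T$ if $R$ is unbounded on $M\times[0,T)$. In that case, any complete ancient solution $(N,h(t))$, $t\le0$, which is a smooth pointed Cheeger--Gromov limit of
$$\big(M,\ Q_i\,g(t_i+t/Q_i),\ x_i\big),\qquad t_i\to T,\quad Q_i\to\infty,$$
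is called a singularity model of $g$.
\end{defn}

A metric has {\em bounded geometry} if it is complete, has positive injectivity radius, and its curvature and each covariant derivative of the curvature are bounded. Such metrics satisfy \eqref{eqn-sob}. A solution has bounded geometry if these bounds are uniform on compact time intervals.

For the convergence of the flow on compact manifolds we refer to Brendle \cite{B1}, \cite{B2}. On a complete manifold, bounded scalar curvature suffices for short time existence (see \cite{Ma}), but singularities have been understood mainly for conformally flat metrics on $\R^n$ with a cylindrical end. In that setting shrinking and steady solitons were found as blow-up limits in \cite{DS2}, \cite{DKS}, \cite{CDK}. Daskalopoulos and Sesum \cite{DS3} classified the locally conformally flat gradient solitons of positive sectional curvature as a step towards the general case; see \cite{CSZ}, \cite{CMM} for extensions. They pointed out that the Yamabe flow has no known counterpart of Perelman's monotonicity formula \cite{P}, and that solitons are nevertheless expected to model its singularities. Both points recur in \cite{DKS} and \cite{CD}. Blow-up arguments have either assumed an injectivity radius bound \cite{DS1} or been arranged to work without one \cite{MC}. Meanwhile, many ancient solutions which are not solitons have been found on the sphere, see \cite{DPS}, \cite{CKM} and the references there.

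Throughout the paper we set
$$p=\frac{n+2}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad E_g(\phi)=\int \big(a|\nabla\phi|^2+R\,\phi^2\big)\,dV_g.$$
For $\tau\ge0$ and $0\not\equiv\phi\in C_c^\infty$ we define
$$\mathcal W(g,\phi,\tau)=\frac{\tau E_g(\phi)+\int\phi^2\,dV_g}{\|\phi\|_{p+1}^2},\qquad S(g,\tau)=\inf_\phi\mathcal W(g,\phi,\tau).$$
The Yamabe constant $Y(g)=\inf_\phi E_g(\phi)/\|\phi\|_{p+1}^2$ is a conformal invariant, hence constant along the flow. Our first result is elementary, and requires neither completeness nor any curvature condition.

\begin{thm}[Monotonicity formula]\label{thm-mono}
Let $g(t)$ be any solution of \eqref{eqn-yf}. If $\phi_t=\frac{n-2}4R\,\phi$ and $\tau_t=1$, then
$$\frac{d}{dt}\,\mathcal W(g,\phi,\tau)=\frac{a\int|\nabla\phi|^2\,dV_g}{\|\phi\|_{p+1}^2}.$$
In particular, $S(g(t),\tau_0+t)$ is nondecreasing in $t$ for every $\tau_0\ge0$.
\end{thm}

\begin{cor}[No local collapsing]\label{cor-nlc}
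Let $g(t)$, $0\le t<T$, be admissible. There is $\kappa=\kappa(g_0,T)>0$ such that, at every time and for every $r\le1$,
$$R\le r^{-2}\ \mbox{ on } B(x,r)\qquad\Longrightarrow\qquad \mathrm{Vol}\,B(x,r)\ge\kappa\, r^n.$$
Every singularity model of $g$ has positive Yamabe constant and satisfies the same implication for all $r>0$.
\end{cor}

When $Y(g_0)>0$ this follows from conformal invariance alone. The point is that no sign is imposed on $Y(g_0)$: the positivity is produced by the singularity.

Unlike Perelman's formula, Theorem \ref{thm-mono} does not single out solitons. Our main result shows that it already gives all the restrictions there are.

\begin{thm}[Classification of singularity models]\label{thm-main}
An ancient solution $(N,h(t))$, $t\le 0$, of bounded geometry is a singularity model of an admissible Yamabe flow if and only if $N$ is non-compact and $Y(h)>0$.
\end{thm}

The case of metrics conformal to $\R^n$ is singled out in \cite{DS3} as not understood. There, all the possible models occur in one solution.

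\begin{thm}[A universal singularity on $\R^n$]\label{thm-univ}
There is an admissible solution $g(t)=u^{p-1}dx^2$ on $\R^n$, with $R\ge0$ and singular at $T=1$, which has the following property. An ancient solution of bounded geometry is a singularity model of $g$ if and only if it is conformal to a domain of $\R^n$.
\end{thm}

The initial metrics in these two theorems have bounded scalar curvature, but in general not bounded sectional curvature. Our last result shows that for Type I ancient solutions the classification is the same in the smaller class, and that for general ones it is not. We denote the Weyl tensor by $W$.

\begin{prop}[Initial metrics of bounded curvature]\label{prop-bdd}
Let $(N,h(t))$ be a non-compact ancient solution of bounded geometry.
\begin{enumerate}[i.]
\item Assume that $|\nabla^k\mathrm{Rm}|\le C_k(1-t)^{-1-k/2}$ for all $k\ge0$. Then $h$ is a singularity model of an admissible flow whose initial metric has bounded geometry if and only if $Y(h)>0$.
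\item Assume that $n\ge4$ and that $h$ is a singularity model of an admissible flow whose initial metric has bounded sectional curvature. Then $h(0)$ satisfies
$$\int_N|W|\,\phi^2\,dV\le C\,E(\phi)\quad\mbox{for all }\phi\in C_c^\infty(N),\qquad \inf_N|W|\le C\sup_NR.$$
\end{enumerate}
\end{prop}

\begin{rem}
(i) For $k\ne l$, $k,l\ge2$, the scalar flat product $\mathbb H^k\times S^l$ is a static solution. It has bounded geometry and a spectral gap, so $Y>0$, and it is a singularity model. Since $|W|$ is a positive constant, it never arises from initial data of bounded curvature. On the other hand, a scalar flat manifold with less than Euclidean volume growth is never a singularity model.

(ii) Singularity models need not be solitons, even for initial data of bounded geometry. For large $\ell$ the product $S^1(\ell)\times S^{n-1}$ is a linearly unstable fixed point of the normalized flow. A nonconstant orbit in its unstable manifold lifts to an ancient solution on $\R\times S^{n-1}$ covered by Proposition \ref{prop-bdd}(i). The ratio $\sup R/\inf R$ tends to $1$ as $t\to-\infty$ without being identically $1$, so this solution is not self-similar.

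(iii) Definition \ref{defn-main} allows arbitrary base points. We do not determine the subclass of models obtained by dilating at the maximum of the curvature.
\end{rem}

The main step is Proposition \ref{prop-delay}, which says that a flow with $R\ge0$ and $Y>0$ can be made to wait for an arbitrarily long time $D$ before it starts. To achieve this we move the scalar curvature of the metric into many clusters of spheres, attached through thin necks, on which $R$ is at most about $1/D$. The clusters hold the metric still until time $D$, and then all disappear. A single round sphere cannot do this, since its influence fades gradually as it shrinks. The clusters which can are constructed in section \ref{sec-clusters}.

Some of the tools have well known antecedents. The distribution of the clusters resembles homogenization in perforated domains \cite{CM}. The integration in time in Claim \ref{claim-wait} is the one used by Duvaut \cite{Du} for the Stefan problem. The connected sums are in the spirit of \cite{GL}. Placing many profiles far apart in one initial datum is how solutions with complicated large time behavior are obtained in \cite{VZ}.

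\section{The Yamabe flow does not collapse}\label{sec-nlc}

In this section we prove Theorem \ref{thm-mono} and Corollary \ref{cor-nlc}. Let $L=-a\Delta+R$ be the conformal Laplacian of a fixed metric $h$. For $g=u^{p-1}h$ we have
$$R_g=u^{-p}Lu,\qquad L_g(\phi/u)=u^{-p}L\phi,\qquad dV_g=u^{p+1}dV_h.$$
Hence \eqref{eqn-yf} is the fast diffusion equation
\begin{equation}\label{eqn-fde}
\sigma\,(u^p)_t+Lu=0,\qquad \sigma=\frac{p-1}p.
\end{equation}
Note that $R\ge0$ if and only if $u$ is nonincreasing in $t$.

\begin{proof}[Proof of Theorem \ref{thm-mono}]
Write $g(t)=u^{p-1}g_0$. Since $u_t=-\frac{n-2}4Ru$, we have $\phi=\phi_0/u$ with $\phi_0=\phi(\cdot,0)$. Therefore $E_g(\phi)$ and $\|\phi\|_{p+1}$ do not depend on $t$, while
$$\frac d{dt}\int\phi^2\,dV_g=\frac d{dt}\int\phi_0^2\,u^{p-1}\,dV_{g_0}=-\int R\,\phi^2\,dV_g.$$
Adding $\frac d{dt}(\tau E_g(\phi))=E_g(\phi)$ gives the formula. The map $\phi_0\mapsto\phi_0/u$ is a bijection of $C_c^\infty$, so we may pass to the infimum.
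\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nlc}]
Choose $\tau_0>0$ with $\tau_0R_{g_0}\ge-1/2$. By \eqref{eqn-sob} we have $s_0:=S(g_0,\tau_0)>0$, and Theorem \ref{thm-mono} gives
\begin{equation}\label{eqn-usob}
s_0\,\|\phi\|_{p+1}^2\le(\tau_0+t)\,E_{g(t)}(\phi)+\int\phi^2\,dV_{g(t)}.
\end{equation}
The volume bound now follows by the iteration of Akutagawa \cite{A} and Carron \cite{Ca}. Set $\nu(\rho)=\rho^{-n}\,\mathrm{Vol}\,B(x,\rho)$. For $\rho\le r$, the test function $(\rho-d(x,\cdot))_+$ yields
$$\nu(\rho)\ge c\,\nu(\rho/2)^{\frac{n-2}n},\qquad c=\frac{2^{-n}s_0}{(a+1)(\tau_0+T)+1}.$$
Since $\nu$ has a positive limit at $0$, iterating gives $\nu(r)\ge c^{n/2}$.

For the metric $Q_i\,g(t)$, the last term of \eqref{eqn-usob} acquires the factor $Q_i^{-1}$. Every singularity model therefore has $Y\ge s_0/(\tau_0+T)$, and on it the iteration works at all scales.
\end{proof}

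\section{Construction of the clusters}\label{sec-clusters}

In this section we work on $\R^n$, so that $L=-a\Delta$. We write $\Gamma=c_n|x|^{2-n}$ for its fundamental solution, $\langle x\rangle=(1+|x|^2)^{1/2}$, and we fix $\beta=1/7$. Let $\mathcal P$ be the class of smooth positive functions $\Phi$ such that, for some $c,C>0$,
$$|\nabla^k\Phi|\le C\langle x\rangle^{2-n-k}\quad(k\le2),\qquad c\,\langle x\rangle^{-n-\beta}\le L\Phi\le C\langle x\rangle^{-n-\beta}.$$
For example, $\Psi=\langle x\rangle^{2-n}-c\langle x\rangle^{2-n-\beta}$ belongs to $\mathcal P$ for small $c>0$. If $\Phi\in\mathcal P$, then $\Phi=\Gamma*L\Phi$. Thus $\Phi$ is comparable to $\langle x\rangle^{2-n}$, and $\Phi/\Gamma\to\int L\Phi$ at infinity.

\begin{prop}\label{prop-cluster}
For all $D,\e>0$ there are $0\le f\in C_c^\infty(\R^n)$, $f\not\equiv0$, and $\Phi\in\mathcal P$ such that $\varphi=\Gamma*f$ satisfies
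$$Df\le\varphi^p,\qquad\varphi\le\Phi,\qquad\Phi^p\le(D+\e)\,L\Phi,\qquad\sigma\int\varphi^p\ge(D-\e)\int f.$$
\end{prop}

The first inequality says that $\varphi^{p-1}dx^2$ has $0\le R\le1/D$. The next two force the flow from this metric to vanish by time $D+\e$. The last says that its mass $\sigma\int\varphi^p$ is large enough to sustain the initial flux $\int f$ for almost all of that time.

\begin{proof}
Multiplying $f$ and $\Phi$ by $D^{1/(p-1)}$, we reduce to $D=1$. Call a pair $(m,K)$ of positive numbers {\em attainable} if for every $\e>0$ there are $f$, $\varphi=\Gamma*f$ and $\Phi$, in the above classes, with
\begin{equation}\label{eqn-att}
\begin{gathered}
f\le\varphi^p,\qquad\varphi\le\Phi,\qquad L\Phi\ge(1-\e)\Phi^p,\\
\int\varphi^p\ge(m-\e)\int f,\qquad\int L\Phi\le(K+\e)\int f.
\end{gathered}
\end{equation}
We have to find attainable pairs with $m$ arbitrarily close to $1/\sigma$.

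The pair $(1,1)$ is attainable. Indeed, let $B$ be the multiple of $\langle x\rangle^{2-n}$ with $LB=B^p$, and let $0\le\chi\le1$ be a cutoff function equal to $1$ on a large ball. As the ball grows, $\Gamma*(\chi B^p)/B\to1$ uniformly. We may thus take $f=\theta\chi B^p$, with $\theta$ slightly larger than $1$, and $\Phi=\theta B+\e'\Psi$ with $\e'>0$ small.

\begin{claim}\label{claim-step}
If $(m,K)$ is attainable and $K'>K$, then $(m+\mu,K')$ is attainable, where $\mu=(K'-K)/K'^p$.
\end{claim}

Applying the claim along a fine partition of a long interval $[1,K]$, we obtain values of $m$ arbitrarily close to
$$1+\int_1^\infty\frac{dK}{K^p}=\frac p{p-1}=\frac1\sigma.$$
So it remains to prove the claim.

Fix a small $\e$ and $(f,\Phi)$ as in \eqref{eqn-att}. Now let $B$ be the multiple of $\langle x\rangle^{2-n}$ with $\mu LB=B^p$. Choose the cutoff $\chi$ so that $\rho=\chi LB$ and $\tilde B=\Gamma*\rho\le B$ satisfy
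$$\int\rho\ge(1-\e)\int LB,\qquad\int\tilde B^p\ge(\mu-\e)\int\rho.$$
Divide $\R^n$ into cubes $C_j$ with side $\delta$ and centers $x_j$, and set $m_j=\int_{C_j}\rho$. If $m_j>0$, define $\lambda_j$ by $\lambda_j^{(n-2)/2}\int f=m_j$, and put
\begin{equation}\label{eqn-copies}
f_j=\lambda_j^{-\frac{n+2}2}f(z),\quad\varphi_j=\lambda_j^{-\frac{n-2}2}\varphi(z),\quad\Phi_j=\lambda_j^{-\frac{n-2}2}\Phi(z),\qquad z=\frac{x-x_j}{\lambda_j}.
\end{equation}
These functions again satisfy \eqref{eqn-att}, and $\int f_j=m_j$. If $m_j=0$, we set them equal to zero. Define
$$f'=\sum_jf_j,\qquad\varphi'=\sum_j\varphi_j,\qquad\Phi'=(K'-K)B+\sum_j\Phi_j.$$
The sums are finite, so $\Phi'\in\mathcal P$. Clearly $\varphi'\le\Phi'$ and $f'\le\sum\varphi_j^p\le\varphi'^p$. Also $\int f'=\int\rho$ and $\int L\Phi'\le(K'+O(\e))\int f'$.

Let $\delta\to0$. Since $\lambda_j\le C\delta^{2n/(n-2)}=o(\delta)$, outside $C_j$ we have
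$$\varphi_j=(1+o(1))\,m_j\Gamma(x-x_j),\qquad\Phi_j\le(K+\e+o(1))\,m_j\Gamma(x-x_j).$$
Summing produces Riemann sums for $\Gamma*\rho$. Hence, uniformly in $j$ and $x\in C_j$,
\begin{equation}\label{eqn-rs}
\varphi'-\varphi_j=(1+o(1))\,\tilde B,\qquad\Phi'\le\Phi_j+(K'+2\e)B.
\end{equation}
On $C_j$ we use $\varphi'^p\ge\varphi_j^p+(\varphi'-\varphi_j)^p$. As $\int_{C_j}\varphi_j^p=(1-o(1))\int\varphi_j^p$, we find that for small $\delta$
$$\int\varphi'^p\ge(m+\mu-3\e)\int f'.$$

Finally, the choice of $\mu$ gives
$$L\Phi'\ge L\Phi_j+(K'B)^p\qquad\mbox{on }C_j.$$
Together with \eqref{eqn-rs}, this shows that $L\Phi'\ge(1-O(\e))\Phi'^p$ at the points where $\Phi_j\le\e B$ or $\Phi_j\ge B/\e$. At the remaining points $\Phi_j$ and $\Phi'$ lie between positive constants independent of $\delta$, which forces $|z|\to\infty$ as $\delta\to0$. There
$$L\Phi_j\ge c\,\langle z\rangle^{2-\beta}\,\Phi_j^p\to\infty,$$
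so the inequality holds as well. The terms $O(\e)$ depend only on $n$, $K$ and $K'$, and the claim follows.
\end{proof}

\section{Yamabe flows can be delayed}\label{sec-delay}

Throughout this section $(N,h)$ is a manifold of bounded geometry, possibly compact, with $R=R_h\ge0$ and $Y(h)>0$. We fix a point $q\in N$ and a solution $v$ of \eqref{eqn-fde} on $N\times[0,A]$ with
$$v(\cdot,0)=1,\qquad 0<\inf v\le v\le1.$$
Our aim is to prove the following.

\begin{prop}\label{prop-delay}
Let $D\ge1$, $0<\eta<A$ and $\ell\in\mathbb N$. There are $\omega\in(0,\eta)$ and a function $U\ge1/2$ on $N$, bounded together with each of its derivatives, such that:
\begin{enumerate}[i.]
\item The scalar curvature of $U^{p-1}h$ lies in $[0,(1+\eta)/D]$.
\item Let $u>0$ be any solution of \eqref{eqn-fde} on $(N\setminus B(q,\omega))\times[-D,A]$ which is nonincreasing in $t$ and satisfies $|u(\cdot,-D)/U-1|\le\omega$. Then
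$$\|u-v\|_{C^\ell((N\setminus B(q,\eta))\times[\eta,A])}\le\eta.$$
\end{enumerate}
\end{prop}

We will use two standard facts repeatedly (see \cite{GT}, \cite{Li}). First, a nonincreasing solution has $Lu\ge0$, so by the {\em weak Harnack inequality} a local lower bound for its integral gives a pointwise lower bound. Second, where $u$ lies between positive constants, \eqref{eqn-fde} is uniformly parabolic. The Krylov--Safonov and Schauder estimates then bound all derivatives of $u$ in the interior, and up to the initial time if the initial data are smooth. We refer to this as {\em parabolic regularity}.

We also need the minimal positive Green function $G$ of $L$. It satisfies
\begin{equation}\label{eqn-green}
\begin{gathered}
\frac{G(x,y)}{c_nd^{2-n}}\to1\ \mbox{ as } d\to0,\qquad G(x,y)\to0\ \mbox{ as }d\to\infty,\\
|\nabla_y\log G|\le\frac C{\min(d,1)},\qquad\int_NG(x,y)R(y)\,dV(y)\le1,
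\end{gathered}
\end{equation}
where $d=d(x,y)$. The constant and the rates depend only on the geometry bounds and on $Y=Y(h)$. To see this, test the equation of a Dirichlet Green function with $\min(G,s)$ to get $\mathrm{Vol}\{G>s\}\le(Ys)^{-n/(n-2)}$. The Harnack inequality then bounds $G$ away from the pole, and bounds the diameter of the connected set $\{G>s\}$. This gives existence and the second limit. The first limit and the gradient bound are local elliptic estimates. The last inequality follows from $L1=R$ and the maximum principle.

The next lemma is a version of the $L^1$ estimate of Herrero and Pierre \cite{HP}. Fix $\Lambda$ so large that the weights $\psi_x=e^{-\Lambda d(x,\cdot)}$ are integrable, with tails that are small uniformly in $x$.

\begin{lem}\label{lem-l1}
Let $\omega\ge0$ be small, $0\le s\le t\le A$, and let $0<u\le3$ solve \eqref{eqn-fde} on $(N\setminus B(q,\omega))\times[s,t]$. Then for all $x\in N$
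$$\int_{N\setminus B(q,2\omega)}|u-v|(\cdot,t)\,\psi_x\le C\int_{N\setminus B(q,\omega)}|u-v|(\cdot,s)\,\psi_x+C\omega^{n-2}\psi_x(q),$$
where $C$ depends only on the geometry bounds, $A$ and $\inf v$.
\end{lem}

\begin{proof}
By Kato's inequality and $R\ge0$ we have $\sigma\,\partial_t|u^p-v^p|\le a\Delta|u-v|$, and $|u-v|$ is comparable to $|u^p-v^p|$. Replace $\psi_x$ by a comparable smooth weight $\psi$ with $|\nabla\psi|+|\Delta\psi|\le C\psi$. Let $\chi$ vanish near $\overline B(q,\omega)$ and equal $1$ outside $B(q,2\omega)$, with $\int(|\nabla\chi|+|\Delta\chi|)\le C\omega^{n-2}$; if $\omega=0$ take $\chi=1$. Test with $\chi\psi$ and apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-delay}]
Fix a small $\e>0$ and take $f,\varphi,\Phi$ from Proposition \ref{prop-cluster}. Until the end of Claim \ref{claim-ext}, $o(1)$ refers to a parameter $\delta\to0$, with $\e$ fixed, and is uniform on $N$.

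\smallskip
{\em The initial data.} Choose a maximal $2\delta$-separated set $\{x_j\}$ containing a point at distance $\delta$ from $q$. The balls $B_j=B(x_j,\delta/2)$ are disjoint from each other and from $B(q,\delta/2)$. Let $\zeta_j$ be a partition of unity subordinate to the balls $B(x_j,3\delta)$, with $\int\zeta_j\ge c\delta^n$ and $|\nabla^k\zeta_j|\le C_k\delta^{-k}$. Set
$$m_j=\int R\,\zeta_j\le C\delta^n,\qquad J=\{j:m_j\ge\delta^{n+1}\},\qquad\rho=\sum_{j\in J}R\,\zeta_j.$$
Since $R$ is Lipschitz, $R\le C\delta$ on $B(x_j,3\delta)$ when $j\notin J$. Hence $0\le R-\rho\le C\delta$.

From now on $j$ ranges over $J$. Define $\lambda_j$ by $\lambda_j^{(n-2)/2}\int f=m_j$, and define $f_j,\varphi_j,\Phi_j$ on $B_j$ by \eqref{eqn-copies}, in normal coordinates at $x_j$. Then
\begin{equation}\label{eqn-lambda}
c\,\delta^{\frac{2(n+1)}{n-2}}\le\lambda_j\le C\delta^{\frac{2n}{n-2}},
\end{equation}
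so $f_j$ is supported in $B(x_j,\delta/4)$ and $\int f_j\,dV=(1+o(1))m_j$. Writing $G$ also for the integral operator, we put
$$U=1+\sum_j\big(Gf_j-G(R\zeta_j)\big),\qquad\mbox{so that}\qquad LU=R-\rho+\sum_jf_j.$$

Let us estimate the sum at a point $x$, using \eqref{eqn-green}. If $d(x,x_j)\ge\sqrt\delta$, then $G(x,\cdot)$ varies by a factor $1+O(\sqrt\delta)$ on $B(x_j,3\delta)$. The absolute values of these terms therefore add up to $o(1)\,G\rho(x)=o(1)$. Among the remaining terms, the $G(R\zeta_j)$, and the $Gf_j$ with $x\notin B_j$, add up to at most
$$C\int_{B(x,2\sqrt\delta)}d(x,y)^{2-n}\,dV(y)=O(\delta).$$
Finally, $Gf_j=(1+o(1))\varphi_j$ on $B_j$. We conclude that
\begin{equation}\label{eqn-U}
U=(1+o(1))\Big(1+\sum_j\varphi_j\,\mathbf 1_{B_j}\Big).
\end{equation}
Since $Df_j\le\varphi_j^p$, this gives $0\le U^{-p}LU\le1/D+o(1)$, which is (i). For fixed $\delta$, by \eqref{eqn-lambda}, $U$ and each derivative of $LU$ are bounded, and hence so is each derivative of $U$. We also record that for small $\delta$
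\begin{equation}\label{eqn-mass}
\int_{B_j}\varphi_j\le C\delta^2m_j,\qquad\sigma\int_{B_j}\varphi_j^p\ge(D-2\e)\,m_j.
\end{equation}

Next we show that the clusters disappear on time.

\begin{claim}\label{claim-ext}
If $\delta$ is small and $\omega<\delta/2$, then every $u$ as in {\em (ii)} satisfies $u\le3$ for $t\ge5\e$.
\end{claim}

\begin{proof}[Proof of Claim]
Outside the open balls $B_j$ we have $u\le(1+\omega)U\le2$. On $B_j$ we construct a barrier. With $r=d(x_j,\cdot)$, the Laplacians of $\Phi_j$ for $h$ and for the Euclidean metric differ by at most
$$C\big(r^2|\nabla^2\Phi_j|+r|\nabla\Phi_j|\big)\le C\Phi_j.$$
On the other hand, $\Phi\in\mathcal P$, \eqref{eqn-lambda} and $\beta\,\frac{n+4}{n-2}\le1$ give
$$-a\Delta_{\R^n}\Phi_j\ge c\,\lambda_j^\beta\,\delta^{-2-\beta}\,\Phi_j\ge c\,\delta^{-1}\Phi_j\qquad\mbox{on }B_j.$$
Combining these with $-a\Delta_{\R^n}\Phi_j\ge\Phi_j^p/(D+\e)$, we obtain for small $\delta$
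\begin{equation}\label{eqn-super}
L\Phi_j\ge\frac{\Phi_j^p}{D+2\e}+\delta^{-1/2}\,\Phi_j.
\end{equation}
Choose $C_\e$ such that $(2+s)^{p-1}\le\frac{D+3\e}{D+2\e}\,s^{p-1}+C_\e$ for all $s\ge0$. Define $\theta(t)>0$ by
$$(\theta^{p-1})'=-\min\Big\{\frac1{D+3\e},\ \frac{\theta^{p-1}}{C_\e\sqrt\delta}\Big\},\qquad\theta^{p-1}(-D)=\frac{D+4\e}{D+3\e}.$$
By \eqref{eqn-super}, the function $w=2+\theta\,\Phi_j$ satisfies
$$-\sigma(w^p)_t=-(p-1)\,w^{p-1}\theta'\,\Phi_j\le\theta\,\Phi_j\Big(\frac{\Phi_j^{p-1}}{D+2\e}+\delta^{-1/2}\Big)\le Lw.$$
By \eqref{eqn-U} we have $u\le w$ on the parabolic boundary of $B_j\times[-D,A]$, hence everywhere in it. The minimum in the definition of $\theta$ is attained by its second entry from time $4\e$ on, at the latest. Thus
$$\theta^{p-1}(5\e)\le2\exp\Big(-\frac{\e}{C_\e\sqrt\delta}\Big).$$
Since $\Phi_j\le C\delta^{-n-1}$ by \eqref{eqn-lambda}, we get $w\le3$ for $t\ge5\e$ and small $\delta$.
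\end{proof}

Now take $\e_k\to0$. Choose $\delta_k\to0$ so fast that everything above holds, with the error $o(1)$ in \eqref{eqn-U} and the factor $C\delta^2$ in \eqref{eqn-mass} at most $\e_k$. Let $U_k$ be the resulting functions and $\omega_k=\delta_k/4$. We will show that $(U_k,\omega_k)$ satisfies (ii) for large $k$.

If not, then along a subsequence there are solutions $u_k$, and points $y_k\notin B(q,\eta)$ at which the estimate fails. We may assume that $(N,h,y_k)$ converges smoothly to a manifold $N_\infty$ of bounded geometry, and that $q$ either converges or escapes to infinity. We regard the $u_k$ as functions on larger and larger subsets of $N_\infty$. Set $t_k=5\e_k$.

\begin{claim}\label{claim-wait}
$u_k(\cdot,t_k)\to1$ in $L^1_{loc}$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{eqn-U}, \eqref{eqn-mass} and $0\le R-\rho\le C\delta_k$, we have
\begin{equation}\label{eqn-init}
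\begin{gathered}
(u_k(\cdot,-D)-1)_+\to0\quad\mbox{in }L^1_{loc},\\
\liminf_{k\to\infty}\ \sigma\int u_k(\cdot,-D)^p\,\chi\ge\int(\sigma+DR)\,\chi
\end{gathered}
\end{equation}
for every test function $\chi\ge0$ supported away from the limit of $q$. Put
$$z_k=1-u_k(\cdot,t_k),\qquad Z_k=\int_{-D}^{t_k}(1-u_k)\,dt.$$
Since $u_k$ is nonincreasing, $Z_k\le(D+t_k)z_k$, and the negative parts of $z_k$ and $Z_k$ tend to zero in $L^1_{loc}$. Their positive parts are bounded. So along a subsequence they have weak limits $z$ and $Z$, with $0\le z\le1$ and $0\le Z\le Dz$.

Integrating \eqref{eqn-fde} in time gives
$$LZ_k=(D+t_k)R+\sigma u_k(\cdot,t_k)^p-\sigma u_k(\cdot,-D)^p.$$
By Claim \ref{claim-ext} we have $u_k(\cdot,t_k)^p\le1-(z_k)_++C(z_k)_-$. In the limit the term $DR$ is cancelled by \eqref{eqn-init}, and we obtain
\begin{equation}\label{eqn-Z}
LZ\le-\sigma z\le-\frac\sigma D\,Z
\end{equation}
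in the sense of distributions. As $Z$ and $z$ are bounded, the cutoffs of Lemma \ref{lem-l1} show that \eqref{eqn-Z} also holds across the limit of $q$.

Let $\varrho\ge0$ be a smooth proper function on $N_\infty$ with bounded Laplacian. For $C'$ large and every $s>0$, the function $s(\varrho+C')$ is a supersolution of $-a\Delta+\sigma/D$ which exceeds $Z$ outside a compact set. The maximum principle gives $Z\le s(\varrho+C')$, so $Z=0$. Then \eqref{eqn-Z} gives $z=0$, which proves the claim.
\end{proof}

By the two claims and Lemma \ref{lem-l1}, $u_k-v\to0$ in $L^1$ on a ball of fixed radius around $y_k$, uniformly for $t\in[t_k,A]$. The weak Harnack inequality bounds $u_k$ from below on a smaller ball, and $u_k\le3$. By parabolic regularity, $u_k-v$ and all its derivatives tend to zero at $y_k$, uniformly for $t\in[\eta,A]$. This contradicts the choice of $y_k$.
\end{proof}

\section{Classification of singularity models}\label{sec-class}

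In this section we prove Theorems \ref{thm-main} and \ref{thm-univ}. We first assemble a sequence of delayed flows into one solution.

\begin{prop}\label{prop-glue}
For $i\ge1$ let $(N_i,h_i(t))$, $-A_i\le t\le0$, be Yamabe flows of bounded geometry, possibly compact, with $A_i\ge2$, $R\ge0$ and $\inf_iY(h_i)>0$. Let $q_i\in N_i$. Then there are a solution $g$ on $M\times[0,1]$ with $R\ge0$, admissible on $[0,1)$, numbers $Q_i\to\infty$, and embeddings of $N_i\setminus B_{h_i(0)}(q_i,1/i)$ into $M$ under which
\begin{equation}\label{eqn-close}
\|Q_i\,g(1+t/Q_i)-h_i(t)\|_{C^i}\le1/i\qquad\mbox{for }1-A_i\le t\le0.
\end{equation}
If all the $N_i$ are conformal to $S^n$, then $M$ is conformal to $\R^n$.
\end{prop}

The pieces will be attached to a fixed manifold, on which the flow is controlled by the following lemma.

\begin{lem}\label{lem-local}
There is $\Lambda_0=\Lambda_0(n)$ with the following property. Let $g(t)$, $0\le t\le1$, be a Yamabe flow with $R\ge0$ on the unit ball of $\R^n$, such that $\|\Lambda_0^{-2}g(0)-dx^2\|_{C^5}\le1/2$. Then $R(0,t)\le1$ for all $t\in[0,1]$.
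\end{lem}

\begin{proof}
Rescale the metric and the time by $\Lambda_0^{-2}$. The conformal factor satisfies $u\le u(\cdot,0)=1$. For a cutoff $\chi$ we have $\sigma\frac d{dt}\int u^p\chi=-\int uL\chi\ge-C$, so $\int u\chi\ge c$ for $t\le c(n)$. The weak Harnack inequality and parabolic regularity give $R(0,t)\le C(n)$ for these times. Now scale back and take $\Lambda_0$ large.
\end{proof}

\begin{lem}\label{lem-base}
There is a metric on $\R^n$, conformal to $dx^2$, of bounded geometry and with $R\ge0$, which contains a locally finite sequence of disjoint isometric copies of one ball $(\{|y|\le r\},\,b^{p-1}dy^2)$. Here $b=1$ for $|y|\le r_0$, where $0<r_0<r/2$, and
\begin{enumerate}[i.]
\item $\Delta b<0$ for $r/2\le|y|\le r$;
\item $\Delta_{g'}b\le0$ for $r_0\le|y|\le r$, whenever $g'$ is sufficiently $C^1$-close to $dy^2$ there;
\item each point outside the balls $\{|y|<r_0\}$ is the center of a chart as in Lemma \ref{lem-local}, with $1/4$ in place of $1/2$, which avoids the balls $\{|y|\le r_0/2\}$.
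\end{enumerate}
\end{lem}

\begin{proof}
We modify the conformal factor $|x|^{-(n-2)/2}$ of the cylinder. Let $|e|=1$, and let $\chi\in C_c^\infty(B(e,1/4))$ be a cutoff equal to $1$ near $e$. For small $s>0$ the function
$$w=|x|^{-\frac{n-2}2}+s\,\chi\,|x-e|^{2-n}$$
has $\Delta w<0$ for $0<|x-e|\le1/4$. On this ball use the conformal factor $F(w)$. Here $F$ is smooth, concave, nondecreasing, eventually constant, and equal to the identity on the values which $w$ takes for $1/8\le|x-e|\le1/4$. Then (i) holds, and (ii) follows from $\Delta_{g'}F(w)=F''|\nabla w|_{g'}^2+F'\Delta_{g'}w$.

Copy this modification by the isometries $x\mapsto2^jx$, $j\ge1$, of the cylinder. Close the end at $x=0$ by another concave truncation. Finally, multiply the metric by a large constant to obtain (iii), and let $y$ be the multiple of $x-e$ for which $b(0)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-glue}]
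Set $\bar h_i=h_i(-A_i)$, $D_i=iA_i$ and $Q_i=D_i+A_i$, and write $h_i(t-A_i)=v_i^{p-1}\bar h_i$. Apply Proposition \ref{prop-delay} with $D=D_i$, $\ell=i$, $q=q_i$ and $\eta=\eta_i$, to obtain $U_i$ and $\omega_i$. We take $\eta_i\le\min(1/i,\frac12\inf v_i)$ so small that the estimate in Proposition \ref{prop-delay}(ii) makes the corresponding metrics $1/i$-close in $C^i$.

\smallskip
{\em The initial metric.} Let $G_i$ be the Green function of $\bar h_i$. For $s>0$ consider
\begin{equation}\label{eqn-piece}
\hat g_i=Q_i^{-1}\big(U_i+s\,G_i(q_i,\cdot)\big)^{p-1}\,\bar h_i\qquad\mbox{on }N_i\setminus\{q_i\}.
\end{equation}
Adding $sG_i$ increases the conformal factor and does not change its image under $L$. Hence
\begin{equation}\label{eqn-tau}
0\le R_{\hat g_i}\le\frac1{\tau_i},\qquad\tau_i:=\frac{D_i}{(1+\eta_i)Q_i}<1,\qquad\tau_i\to1.
\end{equation}
Let $x$ be normal coordinates at $q_i$, and put $y=Q_i^{-1/2}(sc_n)^{(p-1)/2}\,x/|x|^2$. As $s\to0$, on compact subsets of $\{y\ne0\}$ we have $U_i/(sG_i)=O(s)$. By \eqref{eqn-green} and elliptic estimates, $\hat g_i\to dy^2$ smoothly on such sets. We count the points of $N_i$ outside the coordinate ball as belonging to $P_i:=\{|y|<r_0\}$, so that $P_i$ is the complement of a small ball around $q_i$.

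Replace the $i$-th ball of Lemma \ref{lem-base} by the region $\{|y|\le r\}$ of $N_i$, with the metric $b^{p-1}g'$. Here $b=1$ on $P_i$, $g'=\hat g_i$ for $|y|\le r/2$, and $g'$ passes from $\hat g_i$ to $dy^2$ by a fixed cutoff in $r/2<|y|<r$. Call the result $(M,g_0)$, and set $M_0=M\setminus\bigcup P_i$. The scalar curvature of $b^{p-1}g'$ is $b^{-p}(-a\Delta_{g'}b+R_{g'}b)$. By Lemma \ref{lem-base}, if $s=s_i$ is small then $R_{g_0}\ge0$, and every point of $M_0$ is the center of a chart as in Lemma \ref{lem-local}. We also take $s_i$ so small that $N_i\setminus B(q_i,\omega_i)\subset P_i$, and that $s_iG_i\le\omega_iU_i$ on this set.

The metric $g_0$ is complete and has bounded scalar curvature. To check \eqref{eqn-sob}, split $\phi$ by a fixed cutoff in the annuli $r_0<|y|<r/2$. On $M_0$ we use the Sobolev inequality of the metric in Lemma \ref{lem-base}. The disjoint regions $\{|y|<r/2\}$ are conformal to subsets of the $N_i$, and on them we use $\inf Y(h_i)>0$ and the bound on $R_{g_0}$. Summing gives \eqref{eqn-sob}.

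If $N_i$ is conformal to $S^n$, we take for $x$ stereographic coordinates, orthonormal at $q_i$, in place of normal coordinates. Then $y$ is a conformal coordinate on all of $N_i\setminus\{q_i\}$, and the replacement does not change the conformal class.

\smallskip
{\em The flow.} Exhaust $M$ by smooth bounded domains. On each of them solve \eqref{eqn-fde} for the background $g_0$, with $u=1$ on the parabolic boundary. The constant $1$ is an upper barrier. The positive solution of $L\psi=0$ with boundary value $1$ is a lower barrier. So these solutions exist for all time, and by comparison they are nonincreasing in $t$. Lemma \ref{lem-local} and the weak Harnack inequality bound them from below on compact subsets of $M\times[0,1]$. A subsequence therefore converges to a solution $g=u^{p-1}g_0$ on $M\times[0,1]$, with $R\ge0$ everywhere and $R\le1$ on $M_0$.

On $P_i$ write $Q_i\,g((t+D_i)/Q_i)=u_i^{p-1}\bar h_i$ for $-D_i\le t\le A_i$. Proposition \ref{prop-delay}(ii) applies to $u_i$ and gives \eqref{eqn-close}.

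\smallskip
{\em Admissibility.} The same estimate gives $u_i(\cdot,A_i)\ge\frac12\inf v_i$ outside $B(q_i,\eta_i)$. Since $u$ is positive and nonincreasing, it has a positive lower bound on $P_i\times[0,1]$, depending on $i$. By parabolic regularity, $u$ has bounded derivatives there, and in particular $R$ is bounded. We may thus apply the maximum principle on $P_i$ to
$$R_t=(n-1)\Delta_{g(t)}R+R^2.$$
Using \eqref{eqn-tau} and $R\le1$ on $\partial P_i$, we get $R\le1/(\tau_i-t)$ on $P_i$ for $t<\tau_i$. Given $t_0<1$, this bounds $R$ uniformly up to time $t_0$ on all but finitely many of the $P_i$. Hence $R$ is bounded on $M\times[0,t_0]$.
\end{proof}

An ancient solution of bounded geometry has $R\ge0$, because the maximum principle gives $R\ge-1/(t+A)$ for $t>-A$ and every $A$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
A singularity model has $Y>0$ by Corollary \ref{cor-nlc}. It is non-compact, since otherwise it would embed as an open and closed subset of $M$.

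Conversely, let $N$ be non-compact with $Y(h)>0$. Apply Proposition \ref{prop-glue} with $A_i=i+1$. For even $i$ take $(N_i,h_i)=(N,h)$ and let $q_i\to\infty$. For odd $i$ take a fixed shrinking round sphere; by \eqref{eqn-close}, these pieces make $g$ singular at $T=1$. Fix $o\in N$, and for even $i$ let $x_i$ be its image in $M$ and $t_i=1-1/(iQ_i)$. By \eqref{eqn-close}, the flows $(M,Q_i\,g(t_i+t/Q_i),x_i)$ converge to $(N,h(t),o)$.
\end{proof}

For Theorem \ref{thm-univ} we need to approximate flows on domains by flows on the sphere.

\begin{lem}\label{lem-sphere}
Let $h(t)=w^{p-1}g_{S^n}$ be an ancient solution of bounded geometry on a domain $\Omega\subsetneq S^n$, and let $A>0$. There are Yamabe flows $w_k^{p-1}g_{S^n}$ on $S^n\times[-A,0]$, with $R\ge0$, such that $w_k\to w$ smoothly on compact subsets of $\Omega\times(-A,0]$.
\end{lem}

\begin{proof}
Set $\bar w=w(\cdot,-A)$ and $\bar h=h(-A)$. The function $\psi=1/\bar w$ satisfies $L_{\bar h}\psi=n(n-1)\psi^p$ and $\int\psi^{p+1}dV_{\bar h}\le\mathrm{Vol}(S^n)$. Its $L^{p+1}$ norm on unit balls thus tends to zero at infinity of $(\Omega,\bar h)$, and by Moser iteration so does $\psi$. In other words, $\bar w\to\infty$ at $\partial\Omega$.

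Let $F_k$ be smooth, concave and nondecreasing, with $F_k(s)=s$ for $s\le k$ and $F_k$ constant for $s\ge k+1$. Then $F_k(\bar w)$ extends by a constant to a smooth function on $S^n$, and
$$LF_k(\bar w)=F_k'\,L\bar w-aF_k''\,|\nabla\bar w|^2+n(n-1)\big(F_k-\bar wF_k'\big)\ge0.$$
Let $w_k$ be the flow on $S^n$ with these data at time $-A$. It is nonincreasing, so $w_k/\bar w\le1$ on $\Omega$. Apply Lemma \ref{lem-l1} on $(\Omega,\bar h)$ with $\omega=0$. It shows that $w_k\to w$ in $L^1_{loc}(\Omega)$, uniformly on the part of $[-A,0]$ where $w_k$ exists. By the weak Harnack inequality, for large $k$ the function $w_k$ stays bounded below on $S^n$ there. Hence it exists on all of $[-A,0]$, and parabolic regularity gives smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-univ}]
Fix $q\in S^n$. For each integer $A\ge2$ choose a countable $C^\infty$-dense subset of the Yamabe flows with $R\ge0$ on $S^n\times[-A,0]$ in the round conformal class. List all of these flows, and a round one, in a sequence in which each occurs infinitely often. Proposition \ref{prop-glue}, with $q_i=q$, gives an admissible solution $g$ conformal to $\R^n$ and singular at $T=1$.

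By \eqref{eqn-close}, each listed flow is a smooth limit of dilations of $g$ on compact subsets of $(S^n\setminus\{q\})\times(1-A,0]$. By Lemma \ref{lem-sphere} and a diagonal argument with $A\to\infty$, every ancient solution of bounded geometry conformal to a domain of $\R^n=S^n\setminus\{q\}$ is a singularity model of $g$.

Conversely, let $(N,h)$ be a singularity model of $g$. On an exhaustion of $N$ there are metrics $g_i\to h(0)$ which admit conformal embeddings into $S^n$. These are developing maps, obtained by integrating the flat conformal Cartan connection, which depends continuously on the metric. After normalization at the base point by M\"obius transformations, they converge to a conformal immersion $N\to S^n$. A local diffeomorphism which is a smooth limit of injective maps is injective. Since $N$ is non-compact, its image omits a point.
\end{proof}

\section{Initial metrics of bounded curvature}\label{sec-bdd}

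We finish with the proof of Proposition \ref{prop-bdd}. A Type I solution needs no clusters, since its own past provides the delay.

\begin{proof}[Proof of Proposition \ref{prop-bdd}(i)]
Necessity is Corollary \ref{cor-nlc}. Assume $Y(h)>0$ and set $k_i=h(-i)/i$. The curvature of these metrics and its derivatives are uniformly bounded. So is the injectivity radius from below, by the volume estimate of section \ref{sec-nlc} and \cite{CGT}. Write $h(i(t-1))/i=v_i^{p-1}k_i$ for $0\le t\le1$. The Type I bound gives $v_i\ge(1-t)^C$.

Repeat the construction in Proposition \ref{prop-glue} with $\hat g_i=(1+sG_i(q_i,\cdot))^{p-1}k_i$ in place of \eqref{eqn-piece}, where $G_i$ is the Green function of $k_i$. The estimates \eqref{eqn-green} are now uniform in $i$. We can therefore use one small $\omega$, and then one small $s$, for all $i$ and all choices of $q_i$, with $sG_i\le1$ outside $B(q_i,\omega)$. Thus $g_0$ has bounded geometry.

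Write $g(t)=u_i^{p-1}k_i$ on $P_i$. By Lemma \ref{lem-l1} and the decay of $G_i$, for $t_0\le1$
$$\sup_{t\le t_0}\int_{B(x,1)}|u_i-v_i|\to0\qquad\mbox{as }d(x,q_i)\to\infty,$$
at a rate which depends on $i$ only through $\inf_{t\le t_0}v_i$. For $t_0<1$ the rate is uniform in $i$. The weak Harnack inequality then gives $u_i\ge c(t_0)$, first far from $q_i$ and then on all of $P_i$. By parabolic regularity, $g$ is admissible on $[0,1)$.

Now use the same estimate with $t_0=1$, for each $i$ separately. It shows that, by choosing $q_i$ far enough from a base point $o$, we can make $u_i-v_i$ as small as we wish in $C^i(B_{k_i}(o,i)\times[1/2,1])$. Hence $h$ is a blow-up limit of $g$, with $Q_i=i$. Using the shrinking cylinder in place of $h$ for odd $i$ ensures that $g$ is singular at $T=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bdd}(ii)]
Let $|W_{g_0}|\le K$ and $g(t)=u^{p-1}g_0$. The integral $\int|W|\phi^2\,dV$ is unchanged when $g_0,\phi_0$ are replaced by $g(t),\phi_0/u$. Integrating the formula of Theorem \ref{thm-mono}, with $\tau=t$, therefore gives
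$$\int|W|\,\phi^2\,dV_{g(t)}\le K\int\phi_0^2\,dV_{g_0}\le K\Big(tE_{g(t)}(\phi)+\int\phi^2\,dV_{g(t)}\Big).$$
The last term disappears in a blow-up limit, which proves the first inequality.

For the second, assume $w_0:=\inf|W_{h(0)}|>0$. The maximum principle bounds $u$ from above on $M\times[0,T)$, and $u$ is bounded below for $t\le T/2$. So $V_i=\int_0^{t_i}u\,dt$ lies between positive constants independent of $i$. By \eqref{eqn-fde}, $L_{g_0}V_i=\sigma(1-u(\cdot,t_i)^p)$.

Set $g_i=Q_i\,g(t_i)$ and write $g_0=f_i^{p-1}g_i$. Then
$$L_{g_i}(V_if_i)=\sigma\big(f_i^p-Q_i^{-p/(p-1)}\big),\qquad Kf_i^{p-1}\ge|W_{g_i}|.$$
On any compact subset of $N$, for large $i$, the function $F_i=(V_if_i)^{1-p}$ thus satisfies $0<F_i\le C/w_0$ and
$$\frac a{p-1}\,\Delta_{g_i}F_i\ge\frac{L_{g_i}(V_if_i)}{(V_if_i)^p}-R_{g_i}F_i\ge c-\frac C{w_0}\,\sup_NR_{h(0)},$$
with $c,C>0$ independent of the compact set. Suppose that the right hand side is positive. Let $\varrho\ge0$ be a smooth proper function on $(N,h(0))$ with bounded Laplacian. For small $s>0$, the function $F_i-s\varrho$ then has positive Laplacian. But on a sufficiently large compact set it has an interior maximum, which is a contradiction. Hence $w_0\le(C/c)\sup R_{h(0)}$.
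\end{proof}

\end{document}
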